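\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{observation}[proposition]{Observation}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\g}{\f g}
\newcommand{\h}{\f h}
\newcommand{\q}{\f q}
\newcommand{\p}{\f p}
\newcommand{\hol}{\f{hol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\title[Homogeneous hypersurfaces with reductive symmetry]{Classification of homogeneous Levi-nondegenerate hypersurfaces with reductive symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, in every dimension and for every signature of the Levi form, the Levi-nondegenerate real hypersurfaces that are locally homogeneous under a reductive Lie algebra. They form three explicit families, for which we find the full symmetry algebras and solve the equivalence problem. As an application, we describe all primitive homogeneous Levi-nondegenerate hypersurfaces.
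\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Homogeneous hypersurfaces}
Let $M\subset\C^{n+1}$, $n\ge1$, be a real-analytic hypersurface and $o\in M$. Denote by $\hol(M,o)$ the real Lie algebra of germs of holomorphic vector fields whose real parts are tangent to $M$. We say that $M$ is \emph{locally homogeneous under} a subalgebra $\g_0\subset\hol(M,o)$ if the values of $\g_0$ span $T_oM$. We call $M$ \emph{spherical} if it is locally equivalent to a nondegenerate hyperquadric, of any signature.

E.~Cartan \cite{Ca} classified the locally homogeneous hypersurfaces in $\C^2$. In $\C^3$, the Levi-degenerate case is due to Fels--Kaup \cite{FK}, and the case of nontrivial isotropy to Loboda and to Doubrov--Medvedev--The \cite{DMT}. Kossovskiy--Loboda \cite{KL} finished the strictly pseudoconvex case, and Loboda \cite{Lo1} and Doubrov--Merker--The \cite{DMeT} finished the indefinite one. The method of \cite{KL,Lo1} runs through the list of five-dimensional Lie algebras. In $\C^4$ the corresponding list has more than a thousand types, parts of which are treated in \cite{At,Lo2}.

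In arbitrary dimension, the classical results concern compact groups. After the work of Morimoto--Nagano \cite{MN} and Azad--Huckleberry--Richthofer \cite{AHR}, Alekseevsky--Spiro \cite{AS1,AS2} classified the simply connected Levi-nondegenerate homogeneous CR hypersurfaces of compact Lie groups. For noncompact reductive groups, Dorfmeister--Guan \cite{DG} solved the analogous problem for pseudo-K\"ahler manifolds.

The goal of this paper is to solve the CR problem for \emph{all} real reductive Lie algebras, with no condition on the dimension, the signature or the isotropy. For a compact group, the isotropy is reductive, an invariant contact form exists, and this form is a semisimple element of the Lie algebra. These facts are the starting point of \cite{AS1}, and none of them is available in advance for a noncompact group. We prove that, apart from hyperquadrics, they nevertheless hold.

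\subsection{Main results}
We first describe the data that enter our list.

\smallskip
\emph{Flag domains.} Let a real semisimple group $S_0$ have an open orbit $Y$ in a flag variety $S/P$ of its complexification, and let $Y$ carry an $S_0$-invariant pseudo-K\"ahler metric. These spaces are described in \cite{DG}. We assume that $S$ acts almost effectively, and denote by $\varphi(z,\bar z)$ a local potential of the metric.

\smallskip
\emph{Elements of rank two.} Let $\g$, $V$, $m$ and the orbit $X\subset\PP(V)$ be as in one of the lines below.
\begin{center}\small
\begin{tabular}{c|l|l|l|c|c}
&$\g$&$V$&$X$&$m$&$\dim X$\\\hline
I&$\f{so}_{m+1}$&$\C^{m+1}$&non-isotropic vectors&$\ge2$&$m$\\
II&$\f{sl}_N$, $N\ge3$&$S^2\C^N$&rank $2$&$2$&$2N-2$\\
III&$\f{sl}_N\oplus\f{sl}_{N'}$&$\C^N\otimes\C^{N'}$&rank $2$&$3$&$2(N+N')-5$\\
IV&$\f{sl}_N$, $N\ge5$&$\Lambda^2\C^N$&rank $4$&$5$&$4N-11$\\
V&$\f{so}_{10}$&$\C^{16}$&non-pure spinors&$7$&$15$\\
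VI&$E_6$&$\C^{27}$&rank $2$&$9$&$25$
\end{tabular}
\end{center}
In line III, $2\le N\le N'$ and $N'\ge3$. Let $\ip\cdot\cdot$ be a nondegenerate Hermitian form on $V$ whose stabilizer $\g_0$ in $\g$ is a real form of $\g$. Thus $\g_0$ is $\f{so}(k,l)$ or $\f{so}^*(m+1)$ in line I. In the other lines it is any real form of inner type, or $\f{sl}_N(\C)$ in line III with $N=N'$.

The highest irreducible component of $S^2V$ has a unique invariant complement. Let $z^\#$ be the projection of $z\otimes z$ to this complement. We give $S^2V\subset V\otimes V$ the induced Hermitian form.

\smallskip
\emph{Jordan algebras.} Let $J$ be a real Jordan algebra whose complexification $J_\C$ is $\mathrm{Herm}_r(\mathbb A)\otimes_\R\C$. Here $\mathbb A=\C$ or $\mathbb H$ and $r\ge3$, or $\mathbb A=\mathbb O$ and $r=3$. Let $y\mapsto\bar y$ be the conjugation of $J_\C$ with respect to $J$. Put
\[X=\{y\in J_\C:\ y^2=y,\ \tr y=1\},\qquad \g_0=\f{der}(J).\]

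\begin{theorem}\label{T1}
Let $M\subset\C^{n+1}$ be a Levi-nondegenerate hypersurface that is locally homogeneous under a reductive Lie algebra. Then $M$ is locally biholomorphic to one of the following hypersurfaces, where $a\in\R$:

\smallskip
\noindent{\bf 1)} $\im w=\varphi(z,\bar z)$;

\smallskip
\noindent{\bf 2)} $\{[z]\in X:\ \ip zz^2=a(m+1)\ip{z^\#}{z^\#},\ \ \ip{z^\#}{z^\#}\ne0\}$,\quad $a\ne1$;

\smallskip
\noindent{\bf 3)} $\{y\in X:\ \tr(y\circ\bar y)=a\}$,\quad $a\neq0,1$.

\smallskip
\noindent Conversely, every nonempty set in this list is a Levi-nondegenerate hypersurface, locally homogeneous under a reductive Lie algebra.
\end{theorem}

For example, let $z^\dagger$ be the adjoint of an $N\times N'$ matrix with respect to two Hermitian forms of arbitrary signatures. Line III gives the hypersurfaces
\[(\tr zz^\dagger)^2=2a\bigl((\tr zz^\dagger)^2-\tr\,(zz^\dagger)^2\bigr),\qquad \operatorname{rank}z=2 .\]
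In $\C^2$ and $\C^3$ only family 1) and line I occur, in agreement with \cite{Ca,DMT}. In $\C^4$ one must add line II with $N=3$ and family 3) with $\mathbb A=\C$, $r=3$. The compact forms give the list of \cite{AS1}.

\begin{theorem}\label{T2}
{\rm(a)} A member of {\rm1)} is spherical exactly when $S/P$ is a projective space, or a product of two projective spaces whose complexified metrics have opposite holomorphic curvatures. A member of {\rm2)} is spherical exactly when $a=0$ and $X$ is open in $\PP(V)$. No member of {\rm3)} is spherical.

{\rm(b)} Let $M$ be a nonspherical member of the list. In {\rm1)}, $\hol(M,o)$ is the direct sum of $\R\partial_w$ and the algebra of holomorphic Killing fields of $Y$, which is semisimple. In {\rm2)} and {\rm3)}, $\hol(M,o)=\g_0$.

{\rm(c)} Nonspherical members of different families are inequivalent. Two nonspherical members of {\rm1)} are locally equivalent exactly when their bases are locally holomorphically homothetic, with a factor of either sign. Every local equivalence between nonspherical members of {\rm2)} comes from a linear map preserving $X$ and, up to a real factor, the Hermitian form. In {\rm3)} it comes from an isomorphism of real Jordan algebras. In particular, $a$ is a biholomorphic invariant.
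\end{theorem}

Alekseevsky--Spiro \cite[\S1]{AS2} asked which of their compact manifolds have a noncompact automorphism group. Theorem~\ref{T2} answers this at the level of Lie algebras: $\hol(M,o)$ is compact unless $M$ is spherical (see the end of Section~4).

Our last result makes no assumption on the Lie algebra.

\begin{theorem}\label{T3}
Let $M\subset\C^{n+1}$ be any locally homogeneous Levi-nondegenerate hypersurface.

{\rm(a)} Either $M$ is locally equivalent to one of {\rm1)--3)}, or there are coordinates $(z,w)\in\C^k\times\C^{n+1-k}$, $k\ge1$, in which $M$ is invariant under real shifts of $z$ and every field in $\hol(M,o)$ has the form
\[(A(w)z+b(w))\partial_z+c(w)\partial_w.\]

{\rm(b)} Suppose that $M$ is \emph{primitive}, that is, $\hol(M,o)$ preserves no holomorphic foliation with leaves of dimension between $1$ and $n$. Then $M$ is locally equivalent to a hyperquadric, to a member of {\rm2)} from line {\rm I} with $m\ge3$, to a member of {\rm3)} with $\mathbb A=\mathbb H$ or $\mathbb O$, or to a tube $\{F(\im z)=c\}$. Here $c\neq0$, and $F$ is a relative invariant of a real form of an irreducible prehomogeneous vector space.
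\end{theorem}

Irreducible prehomogeneous vector spaces were classified by Sato--Kimura \cite{SK}. We do not classify the imprimitive hypersurfaces in the second alternative of (a).

\section{Principal approach}

Let $M$ be Levi-nondegenerate and locally homogeneous under $\g_0$. Then $\g=\g_0+i\g_0$ is the complexification of $\g_0$. Let $\tau$ be its conjugation, and put
\[\q=\{x\in\g:\ x(o)=0\},\qquad \q'=\tau\q,\qquad \h=\q\cap\q'.\]
The subalgebra $\q$ has codimension $n+1$ and contains no nonzero ideal. The space $\q+\q'$ is the kernel of a real linear form $\theta$. Put $\omega(x,y)=\theta([x,y])$. Levi nondegeneracy means that
\begin{equation}\label{ND}
\text{the radical of $\omega$ on $\ker\theta$ equals $\h$.}
\end{equation}
Thus $\q/\h$ and $\q'/\h$ are complementary Lagrangian subspaces of $\ker\theta/\h$. Conversely, if $\q+\tau\q$ is a hyperplane satisfying \eqref{ND}, then the orbit of $\g_0$ in the local homogeneous space $G/Q$ is a Levi-nondegenerate hypersurface. The pair $(\g_0,\q)$ determines the germ $(M,o)$; see \cite{Fe} for this correspondence.

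We write $\g^\theta$ for the kernel of $\omega$ on $\g$, and $N(\q)$ for the normalizer of $\q$. Capital letters denote the corresponding connected groups.

\begin{observation}\label{obs}
(i) A subalgebra of $\ker\theta$ is $\omega$-isotropic. Hence no subalgebra of $\ker\theta$ contains $\q$ properly.

(ii) An ideal on which $\theta$ vanishes lies in $\h$ by \eqref{ND}, and so is zero.

(iii) $N(\q)/\q$ is isomorphic to the space of germs of holomorphic vector fields commuting with $\g$.

(iv) If $\theta(\g^\theta)=0$, then $\g^\theta\subset\h$ and $\omega$ has rank $2n+2$. Otherwise $\g^\theta=\h\oplus\C\xi$ with $\theta(\xi)=1$, the subalgebra $\h$ is an ideal of $\g^\theta$, and $\omega$ has rank $2n$. In the latter case $\theta$ defines an invariant contact form on $M$, whose Reeb field is given by $\xi$.
\end{observation}

Until the end of Section~3, $\g$ is reductive. We identify $\g$ with $\g^*$ by an invariant form $B$ that is real on $\g_0$ and restricts to the Killing form on $[\g,\g]$. A \emph{polarization} is a subalgebra that is a maximal isotropic subspace for $\omega$. We use the theorem of Ozeki--Wakimoto \cite{OW}: \emph{every polarization in a complex reductive Lie algebra is parabolic.}

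The next two propositions are the core of the proof. The first one degenerates $\q$ along the Reeb flow. Its argument is an elementary version of the horospherical contraction and of Panyushev's doubled actions \cite{Pa,Ti}.

\begin{proposition}\label{semi}
Suppose that $\theta(\g^\theta)\ne0$ and $N(\q)=\q$. Then $\g$ is semisimple, $\theta$ is a semisimple element, and $B(\theta,\theta)\ne0$. Consequently $\g^\theta=\h\oplus\C\theta$, and $\g$ has a Cartan subalgebra $\f t=\f t_0\oplus\C\theta$ with $\f t_0\subset\h$.
\end{proposition}

\begin{proof}
The center normalizes $\q$, so it is zero. The subalgebras $\q,\q'$ are self-normalizing, hence algebraic. Consider the variety $Z=G/Q\times G/Q'$ with base point $(x,x')$.

\emph{Step 1.} Since $\q+\q'+\C\xi=\g$, the map $(g,t)\mapsto g\cdot(e^{t\xi}x,x')$ is a submersion at $(e,0)$. The stabilizer $\Ad(e^{t\xi})\q\cap\q'$ contains $\h$, because $\xi$ normalizes $\h$. By semicontinuity it equals $\h$ for small $t$. So the stabilizers are conjugate to $\h$ on a nonempty classically open set $Z_0\subset Z$. The orbits through $Z_0$ have codimension one. As $Z$ is irreducible, $G$ has no open orbit in $Z$.

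\emph{Step 2.} The Zariski closure $A$ of $\exp(\C\xi)$ is connected and commutative, and it fixes $\theta$. By Borel's fixed point theorem, the closure of $A\cdot\q$ in the Grassmannian contains an $A$-fixed point $\q_\infty$. This is a subalgebra of $\ker\theta$ normalized by $\xi$. Therefore $\q_\infty+\C\xi$ is an isotropic subalgebra of codimension $n$. It is a polarization, hence parabolic, and $\q_\infty$ is the kernel of its character $\theta$.

Choose a Borel subalgebra $\f b=\f t+\f n$ opposite to one contained in this parabolic. Then $\q_\infty+\f b=\g$, and $\q_\infty+\f n$ has codimension one. By semicontinuity, some conjugate $\q_1$ of $\q$ satisfies
\[\q_1+\f b=\g,\qquad \operatorname{codim}(\q_1+\f n)\le1 .\]
So the image of $\q_1\cap\f b$ in $\f b/\f n$ has codimension at most one. A maximal torus of the algebraic algebra $\q_1\cap\f b$ maps onto this image. After a conjugation preserving $\f b$, we may assume that $\q_1$ contains the Lie algebra $\f t_0\subset\f t$ of a subtorus of codimension at most one.

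In the same way, some conjugate $\q_1'$ of $\q'$ satisfies $\q_1'+\f b^-=\g$ and contains a subtorus $\f t_0'\subset\f t$ of codimension at most one.

\emph{Step 3.} Let $\lambda$ be a regular dominant cocharacter of $T$, and put
\[\q_2=\Ad\lambda(\varepsilon)\,\q_1,\qquad \q_2'=\Ad\lambda(\varepsilon)^{-1}\q_1'.\]
For each positive root $\gamma$, the algebra $\q_1$ meets $e_{-\gamma}+\f b$. Hence $\q_2$ contains a vector tending to $e_{-\gamma}$ as $\varepsilon\to0$. Likewise $\q_2'$ contains a vector tending to $e_\gamma$. For small $\varepsilon$ we obtain
\begin{equation}\label{span}
\q_2+\q_2'+\f t=\g,\qquad \f t_0\subset\q_2,\qquad \f t_0'\subset\q_2'.
\end{equation}
If $\f t_0+\f t_0'=\f t$, then $\q_2+\q_2'=\g$, contrary to Step~1. Thus $\f t_0=\f t_0'$ has codimension one in $\f t$.

Let $(x_2,x_2')\in Z$ correspond to $(\q_2,\q_2')$. By \eqref{span}, the set $G\cdot(Tx_2\times\{x_2'\})$ contains a Zariski open set, so it meets $Z_0$. Every point of $Tx_2\times\{x_2'\}$ is fixed by $\f t_0$. After a conjugation we therefore have $\f t_0\subset\h$.

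\emph{Step 4.} The centralizer of $\f t_0$ is either $\f t$, or $\f t_0\oplus\f{sl}_2(\alpha)$ for a root $\alpha$. The element $\theta$ centralizes $\f t_0$ and is orthogonal to it. So $\theta$ is a multiple of a rational element of $\f t$, or it lies in $\f{sl}_2(\alpha)$. A nilpotent $\theta$ would lie in $[\g,\theta]=(\g^\theta)^\perp$, which contradicts $\theta(\xi)=1$. Hence $\theta$ is semisimple and $B(\theta,\theta)\neq0$. We replace $\f t$ by $\f t_0\oplus\C\theta$.
\end{proof}

\begin{proposition}\label{para}
Under the same assumptions, there is a parabolic subalgebra $\p=\f l+\f u$, possibly equal to $\g$, such that
\[\g^\theta\subset\f l,\qquad \q=\f k+\f u .\]
Here $\f k\subset\f l$ is a reductive algebraic subalgebra containing the center of $\f l$. The space $W=\f l\cap\f k^\perp$ equals $\C\theta+[\theta,\f k]$, and $\dim W\ge2$.
\end{proposition}

\begin{proof}
We have $[\theta,\q]\subset\q^\perp$ and $\dim[\theta,\q]=\dim\q/\h=n$. Also $\theta\notin[\theta,\g]$. Hence
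\begin{equation}\label{perp}
\q^\perp=\C\theta\oplus[\theta,\q].
\end{equation}
Since $\q$ is algebraic, $\f u=\q\cap\q^\perp$ is the Lie algebra of the unipotent radical of $Q$. We claim that
\begin{equation}\label{stab}
[\theta,\f u]\subset\f u .
\end{equation}

By the Borel--Tits theorem \cite{BT}, $\q$ lies in a parabolic subalgebra whose nilradical contains $\f u$. The reductive algebra $\h$ lies in a Levi factor of this parabolic. So there is a grading of $\g$ by an element $\lambda$ with
\[[\lambda,\h]=0,\qquad \q\subset\g_{\ge0},\qquad \f u\subset\g_{>0}.\]
If $[\lambda,\theta]=0$, then \eqref{perp} gives $\q^\perp\subset\g_{\ge0}$. Then $\g_{>0}$ lies in both $\q$ and $\q^\perp$. Thus $\f u=\g_{>0}$, and \eqref{stab} holds.

Suppose that $[\lambda,\theta]\neq0$. Then the centralizer of $\f t_0$ is $\f t_0\oplus\f{sl}_2(\alpha)$, and we may rescale $\theta$ to be $\alpha^\vee$. The centralizer of $\h$ is reductive, is $\f t$-stable, and is not contained in $\f t$. So it contains $\f{sl}_2(\alpha)$. Write
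\[\g=\h\oplus\f{sl}_2(\alpha)\oplus E\]
orthogonally. The operator $\ad\theta$ has no kernel on the $\f{sl}_2(\alpha)$-module $E$, so its eigenvalues there are odd. The torus $\f t_0$ has no zero weight on $E$. Therefore
\[\q=\h\oplus\ell\oplus F,\qquad \f u=(\ell\cap[\theta,\ell])\oplus(F\cap[\theta,F]),\]
where $\ell$ is a line in $\C e_\alpha+\C e_{-\alpha}$ and $F\subset E$ has half the dimension of $E$. The first summand of $\f u$ is $\theta$-stable. If $(\ad\theta)^2=1$ on $E$, so is the second.

The only other possibility is that $\alpha$ is a short root of an ideal $G_2$. Then $\g=G_2$ by Observation~\ref{obs}(ii), and $\h=\f{sl}_2(\gamma)$ with $\gamma$ long. Moreover $E=S^3\C^2\otimes\C^2$, and $F=\Lambda\otimes\C^2$ for an $\ell$-stable plane $\Lambda$. There are two options.
\begin{itemize}
\item If $\ell=\C e_{\pm\alpha}$, then $\Lambda$ is $\theta$-stable, and \eqref{stab} holds.
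\item Otherwise $\ell$ is semisimple, and $F$ is a sum of root spaces for the Cartan subalgebra $\f t_0+\ell$. If $F$ contained a short root $\delta$, it would contain $s_\gamma\delta$. Their sum is a root orthogonal to $\gamma$, so $\q\cap\f{sl}_2(\alpha)=\ell$ would contain a nonzero nilpotent element. Hence $F$ consists of long root spaces, $\q=\f{sl}_3$ and $\f u=0$.
\end{itemize}
This proves \eqref{stab}.

By \eqref{perp} and \eqref{stab}, the space $\p=\f u^\perp=\q+\q^\perp$ normalizes $\f u$. Then $B([\p,\p],\f u)=B(\p,[\p,\f u])=0$, so $\p$ is a subalgebra. It contains $\f t$. The algebra $\f u$ is $\f t$-stable and consists of nilpotent elements, so $\p$ contains at least one of each pair of opposite root spaces. Thus $\p$ is parabolic, with nilradical $\f u$.

Let $\f l\supset\f t$ be its Levi factor, and put $\f k=\q\cap\f l$. The roots of $\g^\theta\subset\p$ form a symmetric set, so $\g^\theta\subset\f l$. The center of $\f l$ normalizes $\q$, hence lies in $\f k$. The formula for $W$ follows from \eqref{perp}. Finally, if $\dim W=1$, then $\theta$ would normalize $\q$.
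\end{proof}

The spaces $G/Q$ that arise below belong to Akhiezer's list of homogeneous varieties of rank one \cite{Ak}. We do not use that list.

\section{Proof of Theorem 1}

We distinguish three cases, and then prove the converse statement.

\medskip
\noindent{\bf Case 1: $\theta(\g^\theta)=0$.} Here $\omega$ has rank $2n+2$, so $\q$ and $\q'$ are polarizations. They are parabolic, and the center of $\g$ is zero.

By the Bruhat decomposition, there are Borel subalgebras $\f b\subset\q$ and $\f b'\subset\q'$ whose product of groups is dense in $Q'Q$. Then $\f b+\f b'=\ker\theta$. Relative to a common Cartan subalgebra, exactly one root $\beta$ is positive for both $\f b$ and $\f b'$. Hence $\beta$ is simple for $\f b$, and $\theta$ is the root vector $e_\beta$. By Observation~\ref{obs}(ii), $\g$ is simple.

The space $[\q,e_\beta]$ has dimension $\dim\q-\dim\g^\theta=n+1$. So it equals the nilradical $\q^\perp$. Thus
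\begin{equation}\label{rich}
\delta-\beta\ \text{ is a root, for every root $\delta\ne\beta$ of $\q^\perp$.}
\end{equation}
It follows that $\beta$ is the only simple root in $\q^\perp$. Since $n\geq1$, the highest root $\delta_0$ differs from $\beta$, and \eqref{rich} gives $\delta_0(\beta^\vee)>0$.

Outside the types $A$ and $C$, such a simple root has $\delta_0(\beta^\vee)=1$ and has coefficient $2$ in $\delta_0$. Then $\delta_0-\beta$ violates \eqref{rich}. In type $A$, $\beta$ is an end node, and in type $C$ it is $\alpha_1$. In both cases $G/Q=\PP^{n+1}$.

The closure of the orbit of the base point in $G/Q\times G/Q'=\PP^{n+1}\times\overline{\PP^{n+1}}$ is a divisor. Its fibers over either factor are Borel-stable prime divisors, that is, hyperplanes. So it has bidegree $(1,1)$, and $M$ lies in the null set of a Hermitian form. Hence $M$ is spherical. Every hyperquadric is locally equivalent to a quadric $\{\ip zz=1\}\subset\C^{n+1}$, and this belongs to family 1) with $S/P=\PP^n$.

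\medskip
\noindent{\bf Case 2: $\theta(\g^\theta)\ne0$ and $N(\q)\ne\q$.} Take $x\in N(\q)\setminus\q$. The subalgebra $\p=\q+\C x$ is isotropic and has codimension $n$. So it is a polarization: it is parabolic and contains $\g^\theta$. The same holds for $\tau\p$.

By Observation~\ref{obs}(i), $\p+\tau\p=\g$. Hence $\p\cap\tau\p$ lies in the kernel of $\omega$, and so equals $\g^\theta$. Two parabolic subalgebras share a Cartan subalgebra. Therefore $\theta$ is semisimple, and $\g^\theta$ is a common Levi factor of $\p$ and $\tau\p$.

The element $\xi\in\g^\theta$ normalizes $\q$ and $\q'$. Thus the Reeb field preserves the CR structure. We straighten its holomorphic extension to $\partial_w$, and $M$ takes the form $\im w=\varphi(z,\bar z)$. Here $z$ is a coordinate on $G/P$. The orbit of $\g_0$ is open in $G/P$, and $i\partial\bar\partial\varphi$ is a constant multiple of the invariant form defined by $\omega$. So $M$ belongs to family 1).

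\medskip
\noindent{\bf Case 3: $\theta(\g^\theta)\ne0$ and $N(\q)=\q$.} We apply Propositions~\ref{semi} and~\ref{para}. Let $\f l_1$ be the sum of the simple ideals of $\f l$ not contained in $\f k$, and put $\f k_1=\f k\cap\f l_1$.

Choose compatible compact forms $K_c\subset L_c$, and write $W=W_c\otimes\C$. The group $K$ preserves $B$ and has an orbit of codimension one in $W$. Hence $K_c$ is transitive on the unit sphere of $W_c$. By the classification of two-point homogeneous spaces and their isotropic transitive groups \cite{Wa,Tits}, the pair $(\f l_1,\f k_1)$ is in Table~A1 of Appendix~A.

The $K$-orbit of a vector in $W_c$ is closed \cite{Bi}. Therefore
\begin{equation}\label{trans}
K\text{ is transitive on each quadric }\{w\in W:\ B(w,w)=c\},\quad c\ne0 .
\end{equation}
So, for a suitable order of the roots, $\theta|_{\f t}$ is a multiple of the weight $\sigma$ of $\f l_1$ shown in Table~A1. The inclusion $\g^\theta\subset\f l$ becomes
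\begin{equation}\label{reg}
\sigma(\gamma^\vee)\neq0\quad\text{for every root $\gamma$ of $\f u$.}
\end{equation}
By Observation~\ref{obs}(ii), every simple ideal of $\g$ meets $\f l_1$. Thus $\g$ is simple unless $\f l_1=\f{so}_4$.

We now list the possibilities with $\f u\neq0$. Each coroot $\gamma^\vee$ defines a coweight of $\f l_1$, and hence a class $[\gamma]$ in the coweight lattice modulo the coroot lattice. The coweights coming from $\f u$ are the weights of a module over the Langlands dual of $\f l_1$, namely of the dual nilradical. With any weight, such a module contains all the minuscule (or zero) weights of the same class. Call a class \emph{good} if $\sigma$ vanishes on none of these. By \eqref{reg}, $[\gamma]$ is good for every root $\gamma$ of $\f u$.

The good classes are listed in Table~A1. The sum of two good classes is never good. Call the simple roots of $\f u$ \emph{marked}. No coroot can then have coefficient sum $2$ on the marked simple coroots. So each simple ideal of $\g$ has at most one marked root, and that root has coefficient $1$ in the highest coroot. Such marked diagrams are listed in Table~A2. Comparing the two tables, we find the following, up to diagram automorphisms.
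\begin{itemize}
\item $\f l_1=\f{so}_3$ gives $(A_{N-1},\alpha_2)$. This is line II.
\item $\f l_1=\f{so}_4$ lies in one simple ideal only for $(A_3,\alpha_2)$, where the class is not good. So $\g$ has two ideals, each equal to $\f{sl}_2$ or marked as $(A_{N-1},\alpha_2)$. This is line III.
\item $\f l_1=\f{so}_6$ gives $(A_{N-1},\alpha_4)$. This is line IV.
\item $\f l_1=\f{so}_8$ gives $(D_5,\alpha_1)$, with $\sigma$ a half-spin weight of the standard $D_4$. This is line V.
\item $\f l_1=\f{so}_{10}$ gives $(E_6,\alpha_1)$. This is line VI.
\end{itemize}
Nothing else occurs: $B_3$ does not appear in Table~A2, and $D_k$ with $k\geq 6$ appears only with the vector class.

In lines II--VI, condition \eqref{reg} does hold. More precisely, $|\sigma(\gamma^\vee)|$ takes one nonzero value on the roots of $\f l$, and half of that value on all roots of $\f u$. So $\f l$ is determined by $\theta$. Since $\theta$ is real, $\tau\f l=\f l$. Moreover $\f u\cap\tau\f u\subset\h\subset\f l$, and therefore
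\begin{equation}\label{opp}
\tau\f u=\f u^-,\qquad \q'=\tau\f k+\f u^- .
\end{equation}
These relations are trivial when $\f u=0$. It remains to find the equation of $M$.

\medskip
\noindent{\bf Subcase of spheres} (the first five rows of Table~A1). Let $V$ be the irreducible $\g$-module whose highest weight restricts to $\sigma$ on $\f l_1$ and vanishes on the other simple coroots. The space $V^{\f u}$ of $\f u$-invariants is $\C^{m+1}$, with an $\f l_1$-invariant bilinear form $z\cdot w$. The algebra $\f k$ is the stabilizer in $\f l$ of a non-isotropic line $[v]\subset V^{\f u}$.

For $z\in V^{\f u}$, the trace-free part of $z\otimes z$ lies in the highest component of $S^2V$. Hence
\begin{equation}\label{sharp}
z^\#=\frac{z\cdot z}{m+1}\,I,
\end{equation}
where $I\in S^2V^{\f u}$ is the inverse of the bilinear form. The tensor $I$ is a highest weight vector, with weight positive on the marked coroots. So the line $[I]$ has stabilizer $\p$. It follows that $[v]$ has stabilizer $\q$, and $G\cdot[v]$ is the variety $X$ of Section~1.

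Let $\overline V$ be the conjugate space, on which $x\in\g$ acts as $\tau x$. We claim that $\overline V\cong V^*$. By \eqref{opp}, it suffices to compare the $\f l$-modules $\overline{V^{\f u}}$ and $(V^{\f u})^*$.
\begin{itemize}
\item As $\f l_1$-modules, both are irreducible of dimension $m+1$ and have an extreme weight proportional to $\theta$. So they are isomorphic. The other simple ideals of $\f l$ act trivially.
\item The center of $\f l$ is spanned by the grading elements of the marked simple ideals of $\g$. By \eqref{opp}, $\tau$ changes their signs, and it may exchange them in line III with $N=N'$. They act on $V^{\f u}$ by rational scalars, which are equal in the latter case. So they act on both modules by the opposite scalars.
\end{itemize}
This proves the claim. By Schur's lemma, $V$ has a $\g_0$-invariant Hermitian form, unique up to a real factor.

Put $z'=\ip\cdot z\in V^*$. For $z\in V^{\f u}$ we have $z'\in(V^*)^{\f u^-}$. We identify this space with $\C^{m+1}$ by the bilinear form. For non-isotropic $z$, formula \eqref{sharp} and its analogue for $V^*$ give
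\begin{equation}\label{delta}
\frac{\ip zz^2}{(m+1)\ip{z^\#}{z^\#}}=\frac{(z\cdot z')^2}{(z\cdot z)(z'\cdot z')} .
\end{equation}
The denominator is nonzero, since $z'^{\#}$ corresponds to $z^\#\neq0$ under the antilinear isomorphism given by the Hermitian form. The left side is a nonconstant $\g_0$-invariant real rational function on $X$. Thus $M$ lies in one of its level sets, with some value $a$.

If $\g=G_2$ or $\g=\f{so}_7$ acts on $\C^7$ or $\C^8$, Schur's lemma shows that $z\mapsto z'$ preserves the bilinear form up to conjugation and a factor. So the stabilizer of $\ip\cdot\cdot$ in $\f{so}(V)$ is a real form. It preserves the level set, and hence $M$. We replace $\g_0$ by this real form, which is again in Case~3. We are now in one of the lines I--VI.

Suppose that $a=1$. If $v'$ is proportional to $v$, then $\tau\f k=\f k$, and $\q+\q'$ has codimension $\dim W\geq2$. This is impossible. Otherwise $v$ and $v'$ span a degenerate plane. The linear form $x\mapsto (xv)\cdot v'$ on $\f l_1=\f{so}_{m+1}$, extended by zero, vanishes on $\q+\q'$. So it is a nonzero multiple of $\theta$. But it corresponds to the nilpotent element $v\wedge v'$, which contradicts Proposition~\ref{semi}. Hence $a\neq1$, and $M$ belongs to family 2).

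\medskip
\noindent{\bf Subcase of projective spaces} (the last three rows of Table~A1). Here $\f u=0$ and $\g=\f{der}(J_\C)$, and $\q=\f k$ is the stabilizer of a primitive idempotent $y$. Since $\operatorname{Aut}J_\C\cong\operatorname{Aut}\g$ (see \cite{Ja}), the conjugation $\tau$ comes from a real form $J$. Then $\q'$ is the stabilizer of $\bar y$.

Both $(y,\theta)$ and $(\bar y,\theta)$ are cotangent vectors of $X$, with the same nonzero square length. By \eqref{trans}, an element of $G$ maps the first to the second. It lies in the centralizer of $\theta$, which is connected and equals $e^{\C\theta}H$. Thus $\bar y=e^{t\theta}y$ for some $t\in\C$.

Rescale $\theta$ so that $e^{t\theta}y$ is the geodesic of the projective space with
\[\tr(y\circ e^{t\theta}y)=\cos^2t.\]
The nonzero eigenvalues of $\ad\theta$ are then $\pm i$ and $\pm2i$, and all of them occur. Consequently
\begin{equation}\label{conj}
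\f k\cap\Ad(e^{t\theta})\f k=\h\iff\sin2t\neq0\iff\cos^2t\ne0,1 .
\end{equation}
So $M$ belongs to family 3).

\medskip
\noindent{\bf The converse.} In family 1), holomorphic Killing fields change $\varphi$ by pluriharmonic functions, so they lift to $M$. Together with $\partial_w$, the lifts of $\f s_0$ form a transitive central extension of $\f s_0$. This algebra is reductive.

Let $[z]$ be a point of a set 2). The condition $\ip{z^\#}{z^\#}\neq0$ says that the stabilizers of the highest weight lines $[z^\#]$ and $[z'^{\#}]$ are opposite parabolic subalgebras. Hence \eqref{opp} and \eqref{delta} apply. As $a\neq1$, the vectors $z,z'$ span a nondegenerate plane. So $\theta=z\wedge z'$ is semisimple and conjugate to a multiple of $\sigma$. By \eqref{reg},
\[\q\cap\q'=\f k\cap\tau\f k=\g^\theta\cap\ker\theta,\qquad \q+\q'=\ker\theta,\qquad B(\theta,\theta)\neq0 .\]
This gives \eqref{ND}.

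In family 3), take $y=\operatorname{diag}(1,0,\dots,0)$. A primitive idempotent with corner entry $a\neq0$ is determined by the rest $b$ of its first row. The only condition on $b$ is that its quadratic norm equals $a(1-a)$. The space of such rows is the $K$-module $W$. By \eqref{trans}, for $a\neq0,1$ the point $\bar y$ is $K$-conjugate to $e^{t\theta}y$ with $\cos^2t=a$. Now \eqref{conj} gives \eqref{ND}.

Thus every $G_0$-orbit in a set 2) or 3) is a Levi-nondegenerate hypersurface. These sets are semialgebraic and have no interior, so the orbits are their connected components. Theorem~\ref{T1} is proved. \qed

\section{The classification}

To distinguish the hypersurfaces in the list, we compute their full symmetry algebras. As in \cite{AS2}, we use Onishchik's theorem \cite{On}: \emph{if $S$ acts almost effectively on $S/P$, then the Lie algebra of holomorphic vector fields on $S/P$ is obtained from $\f s$ by replacing the marked factors $(C_r,\alpha_1)$, $(B_r,\alpha_r)$ with $r\ge2$, and $(G_2,\alpha_1)$ by $\f{sl}_{2r}$, $\f{so}_{2r+2}$ and $\f{so}_7$.} In each of these three cases the quotient module is irreducible. So every intermediate Lie algebra is semisimple.

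We also need one explicit example. Suppose that $S/P=\PP^k\times\PP^l$ with $k,l\geq0$, and that $\theta$ is proportional on $\f s$ to the difference $\varpi_1-\varpi_2$ of the two hyperplane weights. After rescaling, the complexification of 1) is
\begin{equation}\label{flat}
w-w'=\log(z_1\cdot z_1')-\log(z_2\cdot z_2').
\end{equation}
This is the quadric $(e^{-w}z_1)\cdot(e^{w'}z_1')=z_2\cdot z_2'$. So $M$ is spherical.

\begin{proposition}\label{full}
Statement {\rm(b)} of Theorem~\ref{T2} holds.
\end{proposition}

\begin{proof}
Let $M$ be nonspherical. Let $\hat\g$ be the complexification of $\hol(M,o)$, with data $\hat\q,\hat\q',\hat\h,\hat\theta$. It is finite-dimensional, and $\hat\g=\g+\hat\h$.

Suppose that $\f a\ne0$ is an abelian ideal of $\hat\g$. Then $\f r=\g\cap(\hat\q+\f a)$ is a subalgebra containing $\q$ properly. The orbit of $\f a$ through $o$ in $\C^{n+1}$ is an open piece of the affine space
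\[E=\f a/(\f a\cap\hat\q)\cong\f r/\q .\]
The algebra $\f r$ acts on it by affine maps, transitively near $o$. The linear part of this action comes from the adjoint action on $\f a$.

\smallskip
\emph{Families 2) and 3).} We show that $\f a$ cannot exist. By Observation~\ref{obs}(i), the $Q$-submodule $\f r^\perp\subset\q^\perp=W+\f u$ does not contain $\theta$. By \eqref{reg}, $\theta+\f u=\Ad(U)\theta$. So the image of $\f r^\perp$ in $W$ is a proper $K$-submodule.

If this image is zero, then $\f r\supset\p$. The radical of the parabolic algebra $\f r$ lies in $\q$, and so acts trivially on $E$. The semisimple quotient has a fixed point in $E$. The Euler field centered there commutes with $\f r$, which contradicts $N(\q)=\q$.

Otherwise $W$ is reducible, so $\f k_1=\f{so}_2$ or $\f{gl}_{r-1}$. Then $\g$ is simple, $\q$ contains a Cartan subalgebra, and the image is an isotropic half $W^+$ of $W$. The algebra $\f r$ is proper and contains the parabolic algebra $\f k+\f u+W^+$.

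Let $\f u_{\f r}$ be the nilradical of $\f r$, and let $\lambda\in\q$ be its grading element. The eigenvalues of $\lambda$ on $E=\f r/\q$ are nonnegative. The nonzero space $E/\f u_{\f r}E$ is a quotient of $\f a/\f u_{\f r}\f a$. On the latter, $\lambda$ has negative eigenvalues, except on the trivial $\g$-summands of $\f a$. Hence $\f a$ contains a nonzero field commuting with $\g$. This again contradicts $N(\q)=\q$.

So $\hat\g$ is semisimple, and Section~3 applies to it. Case~1 is excluded because $M$ is not spherical. Case~2 is excluded by Observation~\ref{obs}(iii). In Case~3, take a parabolic subalgebra $\hat\p$ with Levi factor $\hat\g^{\hat\theta}$. It is a polarization, and $\hat\g$ acts faithfully on $\hat G/\hat P$.

The algebra $\hat\p\cap\g$ is isotropic of codimension at most $n$. So it is a polarization of $\theta$, that is, a parabolic subalgebra with Levi factor $\g^\theta$. Therefore $G$ has a compact open orbit in $\hat G/\hat P$, and is transitive there. The flag varieties obtained in this way from non-simply-laced algebras are $(B_r,\alpha_1)$, $(C_r,\alpha_2)$ with $r\geq3$, and one of type $F_4$. None is in Onishchik's list, and so $\hat\g=\g$.

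\smallskip
\emph{Family 1).} Here $\g=\f s\oplus\C\xi$ with $\xi=\partial_w$, and $\p=\g^\theta+\f u$. If $\hat\g$ were semisimple, it would preserve a contact form, by Section~3. This form would be $\g$-invariant, so $\xi$ would be central in $\hat\g$, a contradiction. Hence an ideal $\f a$ exists. By Observation~\ref{obs}(ii), $\mu=\hat\theta|_{\f a}$ is nonzero.

Let $\f t\subset\g^\theta$ be a Cartan subalgebra. The torus $\f t\cap\ker\theta\subset\h$ acts on the root spaces with distinct nonzero weights. So the image of $\f a$ in $\hat\g/\hat\h=\g/\h$ is
\[\C\xi\oplus\sum_{\gamma\in\Gamma}\g_\gamma\]
for a set $\Gamma$ of roots outside $\g^\theta$. Since $\f a$ is abelian, $\Gamma\cap-\Gamma=\emptyset$.

Consider the stabilizer in $\g$ of the line $\C\mu$. It contains $\h$. It contains $\g_\gamma$ if and only if $\omega(\g_\gamma,\ker\mu)=0$, that is, $-\gamma\notin\Gamma$. It also contains an element outside $\ker\theta$: take $y\in\f a$ with $\mu(y)=1$, and subtract an element of $\hat\h$ to land in $\g$. So this stabilizer contains $\f t$ and is parabolic, and $\Gamma$ is the root set of its nilradical. Thus $\mu$ is an extreme weight vector. As $\h$ fixes $\mu$, its weight is $c\theta$ for some $c\in\C$.

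Suppose that $c\ne0$. Then $\Gamma$ is the set of all roots $\gamma$ for which $c\theta(\gamma^\vee)$ has one fixed sign. Split the roots of $\f u$ into the set $\Delta_1$ of those outside $\Gamma$ and the set $\Delta_2$ of those in $\Gamma$. Both
\[\f r=\p+\sum_{\gamma\in\Delta_1}\g_{-\gamma}\qquad\text{and}\qquad \g\cap(\hat\q'+\f a)=\p^-+\sum_{\gamma\in\Delta_2}\g_{\gamma}\]
are parabolic. Their nilradicals have root sets $\Delta_2$ and $-\Delta_1$. So the root spaces of $\pm\Delta_1$ commute with those of $\pm\Delta_2$. They generate ideals $\f s_1,\f s_2$ with $\f s=\f s_1\oplus\f s_2$.

If $\f s_1\neq0$, it has a fixed point in $E$, and so acts linearly. The orbit of the vector $o$ is open, and its stabilizer is the kernel of $\theta$ in $\p_1=\p\cap\f s_1$. So each irreducible component of $o$ is a highest weight vector, whose weight is a nonzero multiple of $\theta$. The corresponding summand has dimension at least $1+\dim S_1/P_1=\dim E$. Therefore $E$ is irreducible and $S_1/P_1=\PP(E)$.

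The form $\mu$ descends to $E$, so $c\theta$ is a weight of $E^*$. Hence $c\theta=\pm\varpi_1$ on $\f s_1$. The same argument with $\hat\q'$ gives $c\theta=\pm\varpi_2$ on $\f s_2$. The two signs are opposite, by the definition of $\Delta_1$ and $\Delta_2$. By \eqref{flat}, $M$ is spherical, a contradiction.

Hence $c=0$. Then $\mu$ is $\g$-invariant and $\Gamma=\emptyset$. The space $\ker\mu$ is an ideal of $\hat\g$ contained in $\hat\h$, so it is zero. Thus $\f a$ is a line commuting with $\g$, that is, $\f a=\C\xi$.

It follows that $\hat\g$ acts on an open subset of $S/P$. The kernel of this action is $\C\xi$, because a contact field proportional to the Reeb field is a constant multiple of it. By Frobenius reciprocity, a finite-dimensional $\f s$-module of germs of vector fields consists of global fields on $S/P$. By Onishchik's theorem, $\hat\g/\C\xi$ is semisimple. So $\xi$ is central, $\hat\g$ preserves the contact form, and $\hol(M,o)/\R\xi$ consists of Killing fields. Conversely, all holomorphic Killing fields lift to $M$.
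\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
(a) The hypersurfaces named in (a) are spherical, by \eqref{flat} and by the equation $\ip zz=0$. Conversely, let $M$ be spherical. Then the semisimple part of $\g$ acts linearly on $V'=\C^{n+2}$. It has an open orbit through a point $[v]\in\PP(V')$, with stabilizer cut out by $\q$.

In family 1), split $V'$ into irreducible summands $V_1,\dots,V_j$. The components $v_i$ of $v$ are nonzero and are killed by $[\p,\p]$. So the lines $[v_i]$ are $P$-stable. Their common stabilizer acts on the $v_i$ by characters, so it normalizes $\q$ and equals $P$. As the orbit is open, $S/P=\prod\PP(V_i)$ and $j-1=\dim\p/\q=1$. Thus $\theta$ is proportional to $\varpi_1-\varpi_2$.

In families 2) and 3), $V'$ is irreducible. Otherwise, rescaling a summand would give a field commuting with $\g$. The line $[v]$ lies in $V'^{\f u}$, and its stabilizer in $\f l_1$ is exactly $\f k_1$. Hence the highest weight of the $\f l_1$-module $V'^{\f u}$ is $\sigma$ plus a dominant weight. For semisimple $\f k_1$ this is the Cartan--Helgason theorem. For $\f k_1=\f{so}_2$ or $\f{gl}_{r-1}$ it follows from the usual branching rule.

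In family 3), Weyl's dimension formula now gives $\dim V'\ge\dim J-1>n+2$, which is impossible. In family 2), it gives $\dim V'\ge\dim V\ge n+2$. So $V'=V$, and $X$ is open in $\PP(V)$. Then $M$ lies in a $\g_0$-invariant hyperquadric, which means $a=0$.

(b) This is Proposition~\ref{full}.

(c) A local equivalence induces an isomorphism of the pairs $(\hol(M,o),\hat\q)$, and is determined by it. By (b), the symmetry algebra has a center only in family 1). The complex pairs $(\g,\q)$ of families 2) and 3) are distinct. So the three families are inequivalent.

In family 1), an equivalence preserves the center $\R\partial_w$, and so induces a homothety of the bases. Conversely, every holomorphic homothety lifts. In family 2), Section~3 recovers $V$, the line $[v]$, and the Hermitian form up to a real factor from the pair $(\g_0,\q)$. In family 3) it recovers $J$ and $y$. The resulting linear map induces the same isomorphism of pairs as the given equivalence, so the two coincide.
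\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
(a) If $\hol(M,o)$ is semisimple, we apply Theorem~\ref{T1}. Otherwise it has an abelian ideal $\f a\neq0$. The complex rank $k$ of $\f a$ is constant near $o$, because $\f a$ is an ideal in a transitive algebra. Straighten $k$ fields of $\f a$ that are independent over $\C$ to $\partial_{z_1},\dots,\partial_{z_k}$. Then all fields of $\f a$ have the form $b(w)\partial_z$. For $x\in\hol(M,o)$, the inclusions $[\partial_{z_j},x]\in\f a$ give the stated form of $x$.

(b) Suppose first that $\hol(M,o)$ is semisimple and $M$ is not spherical. Then $M$ is in family 2) or 3), and $\q$ is maximal in $\g$. This excludes lines II--VI, line I with $m=2$, and $\mathbb A=\C$.

Otherwise primitivity forces $k=n+1$. So $M$ is a tube. As in \cite[Proposition~3.1]{KL}, its base $\Sigma\subset\R^{n+1}$ is an orbit of a real affine algebra $\g_1$. This algebra contains no translations, because $\Sigma$ is not a cylinder. By primitivity, its linear part is irreducible over $\C$. So $\g_1$ is reductive and has a fixed point, which we take as the origin.

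Since $\Sigma$ is not a cone, $\g_1$ contains no scalars and is semisimple. The orbits $t\Sigma$ fill an open set. Hence $\R^*G_1$ acts prehomogeneously, and $G_1$ has a nonconstant homogeneous invariant polynomial $F$. It is constant and nonzero on $\Sigma$.
\end{proof}

Finally, let $M$ be nonspherical and homogeneous under a compact Lie algebra $\g_0$. By Theorem~\ref{T2}, $\hol(M,o)$ is reductive and preserves the contact form. The coadjoint orbit of $\hat\theta$ has dimension $2n$. It contains a compact orbit of $\g_0$ of the same dimension, so it is compact. As $\hat\theta$ is nonzero on every simple ideal, all these ideals are compact. This proves the statement made after Theorem~\ref{T2}.

\section{Appendix A: two classical lists}

\noindent{\bf Table A1.} Complexifications of the effective pairs $(L_c,K_c)$, with $L_c$ compact semisimple and $K_c$ transitive on the unit tangent sphere of $L_c/K_c$ \cite{Wa,Tits}. The last column is found by evaluating $\sigma$ on the minuscule coweights.

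\begin{center}\small
\begin{tabular}{l|l|l|l}
$\f l_1$&$\f k_1$&$\sigma$&good classes\\\hline
$\f{so}_3$&$\f{so}_2$&$\varepsilon_1$&the nonzero class\\
$\f{so}_{2k}$, $k\ge2$&$\f{so}_{2k-1}$&$\varepsilon_1$&the two half-spin classes\\
$\f{so}_{2k+1}$, $k\ge2$&$\f{so}_{2k}$&$\varepsilon_1$&none\\
$G_2$&$\f{sl}_3$&highest short root&none\\
$\f{so}_7$&$G_2$&$\frac12(\varepsilon_1+\varepsilon_2+\varepsilon_3)$&the nonzero class\\\hline
$\f{sl}_r$, $r\ge3$&$\f{gl}_{r-1}$&$\varepsilon_1-\varepsilon_r$&none\\
$\f{sp}_{2r}$, $r\ge3$&$\f{sp}_2\oplus\f{sp}_{2r-2}$&$\varepsilon_1+\varepsilon_2$&none\\
$F_4$&$\f{so}_9$&highest short root&none
\end{tabular}
\end{center}

\medskip
\noindent{\bf Table A2.} Simple roots $\beta$ with coefficient $1$ in the highest coroot, in Bourbaki's numbering and up to diagram automorphisms. In type $A$, a \emph{generator} is the class of an end node. For $A_3=D_3$, the generators are the half-spin classes.

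\begin{center}\small
\begin{tabular}{l|l|l}
marked diagram&Levi components&class $[\beta]$ on each component\\\hline
$(A_{N-1},\alpha_j)$&$A_{j-1}$, $A_{N-j-1}$&a generator\\
$(B_N,\alpha_N)$, $N\ge2$&$A_{N-1}$&twice a generator\\
$(C_N,\alpha_1)$, $N\ge3$&$C_{N-1}$&zero\\
$(D_N,\alpha_1)$, $N\ge4$&$D_{N-1}$&vector\\
$(D_N,\alpha_N)$, $N\ge5$&$A_{N-1}$&twice a generator\\
$(E_6,\alpha_1)$&$D_5$&half-spin\\
$(E_7,\alpha_7)$&$E_6$&nonzero
\end{tabular}
\end{center}

\end{document}
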